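# A short proof of dimension-free isoperimetry near Gaussian contact points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei Yu recently proved that if the isoperimetric profile of a weighted manifold $M$ dominates a multiple of the Gaussian profile and touches it at a volume $b$, then $M^n$ and $M$ have the same profile on a neighbourhood of $b$ independent of $n$. Unless the profile is Gaussian, all minimizers there are cylinders. We give a short proof, equality cases included, from Bobkov's inequality and the Hermite expansion. Concavity of the profile is not needed. A separate elementary argument shows that slabs are the only minimizers in every unit cube at volumes within $0.03$ of $1/2$. The previous half-width, $0.0144$, required a computer certificate.

## 1. Introduction

A *weighted manifold* is a connected smooth Riemannian manifold, not necessarily complete, with a probability measure of positive $C^2$ density. A manifold with boundary is replaced by its interior, so the weighted perimeter $P$ is relative perimeter. Products carry the product metric and measure. The *profile* of $M$ at $a\in(0,1)$ is the infimum of $P(E)$ over Borel sets of measure $a$. A *cylinder* in $M_1\times\dots\times M_n$ is a set that agrees almost everywhere with some $\{x:x_j\in S\}$.

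Let $\gamma$ be the standard Gaussian measure, with one-dimensional density $\phi$ and distribution function $\Phi$. Its profile is $G=\phi\circ\Phi^{-1}$, with $G(0)=G(1)=0$.

### Previous results

Hadwiger [Ha] proved that slabs minimize perimeter in the cube at volume $1/2$. Barthe and Maurey [BM] and Barthe [Ba] showed that a lower bound $\kappa G$ for the profile passes to products. This determines the profile of $M^n$ wherever the profile of $M$ touches $\kappa G$.

In each fixed dimension, slabs remain optimal near volume $1/2$ (Acerbi, Fusco and Morini [AFM]; Glaudo [Gl]). Glaudo asked whether the neighbourhood can be chosen independently of the dimension. Yu [Yu] answered this, and proved the theorem described in the abstract for all concave $C^2$ profiles. For products of intervals or circles he obtained the half-width $9/625=0.0144$.

To my knowledge, Yu's is the only previous proof. It uses the stability theorem of Barchiesi, Brancolini and Julin [BBJ], which rests on regularity theory for almost minimal surfaces. It also needs a local optimality theorem, built from a strict spectral gap, gradient bounds for a diffusion semigroup, and clipping and tail estimates in $BV$. Two further reductions handle bounded intervals and manifolds. The cube constant relies on a computer verification over $9151$ subintervals.

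### Results

**Theorem A.** Let $I:(0,1)\to(0,\infty)$ be continuous, and let $\kappa>0$ and $b\in(0,1)$. Suppose that
$$I\ge\kappa G,\qquad I(b)=\kappa G(b),\qquad I\text{ is }C^2\text{ near }b.$$
There is $\varepsilon=\varepsilon(I,b)>0$ with the following property. Let $M_1,\dots,M_n$ be any weighted manifolds whose profiles are at least $I$. Then every Borel set $E\subset M_1\times\dots\times M_n$ of measure $a$ with $|a-b|\le\varepsilon$ satisfies
$$P(E)\ge I(a).$$
If $I\not\equiv\kappa G$, equality forces $E$ to be a cylinder over a set $S\subset M_j$ of measure $a$ and perimeter $I(a)$. If $I\equiv\kappa G$, the inequality holds at every volume.

Take all factors equal to $M$ and let $I$ be the profile of $M$. Cylinders give the matching upper bound, and complements give the interval around $1-b$. This yields all of [Yu, Theorem 1.6].

It also yields [Yu, Theorem 1.1], where $M$ is an interval with an even log-concave $C^2$ density $f$ and distribution function $F$. There $I=f\circ F^{-1}$ by [Bo1]. This function is $C^2$, and is a multiple of $G$ only if $f$ is Gaussian. In the Gaussian case the minimizers are classically the half-spaces [CK].

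**Theorem B.** Let each $M_k$ be $(0,1)$ or $\mathbb R/2\mathbb Z$, with uniform probability measure. If $E\subset M_1\times\dots\times M_n$ has measure $a$ with $|a-\frac12|\le\frac3{100}$, then $P(E)\ge1$. Equality holds exactly for cylinders over an end interval or an arc.

This contains [Yu, Theorem 1.5] and more than doubles its half-width.

### What is new

Theorem A drops concavity, needs smoothness only near $b$, and allows different factors. The main contribution is its proof, which has two new ingredients.

1. Symmetrizing each factor into a Gaussian line leaves a sum-of-squares remainder in the *squared* perimeter (Lemma 2).
2. The resulting set is monotone. For such sets, a linear dimension-free stability estimate follows in a few lines from Bobkov's inequality (Lemma 3). This is the estimate of [BBJ] in a special case, with worse dependence on the volume.

A one-variable Taylor estimate then replaces the whole local optimality theory. No result of [BBJ] or [Yu] is used. The proof of Theorem B is independent, and its numerical content is one upper bound for a cosine.

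Several ideas are borrowed. The symmetrization is that of Ehrhard [Eh] and Ros [Ro]. Comparison with a nearby Gaussian half-space comes from [Gl]. Testing that half-space with a sum of one-variable functions, and tracing equality back through symmetrizations, are adapted from [Yu]. The semigroup form of Bobkov's inequality is due to Bakry and Ledoux [BL], and Mossel and Neeman [MN] used semigroup smoothing to study stability. Section 5 uses Bobkov's tensorization [Bo2], and its chords appear in Milman's description of constant mean curvature curves in slabs [Mi].

### Standard facts

We write $\mathbb E$ for integration against the relevant probability measure, and $\mathbb E_x$ for integration in the variable $x$ only. We repeatedly use the triangle inequality
$$\mathbb E\sqrt{\xi^2+\zeta^2}\ge\sqrt{(\mathbb E\xi)^2+(\mathbb E\zeta)^2}.\tag{1}$$

Let $\mathcal W$ be the class of weighted $W^{1,1}$ functions with values in a compact subinterval of $(0,1)$. On a product, $\mathcal W$ is preserved by averaging out a variable and by restriction to almost every fibre. We use the usual description of perimeter by relaxation:
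$$P(E)=\inf\Big\{\liminf_i\mathbb E|\nabla f_i| : f_i\in\mathcal W,\ f_i\to\mathbf 1_E\text{ in }L^1\Big\}.$$
See [AFP, Theorem 3.9], whose proof by partition of unity and mollification applies to weighted manifolds. In particular, $P$ is lower semicontinuous in $L^1$. Every $E$ has an *optimal sequence*, meaning one with $\mathbb E|\nabla f_i|\to P(E)$.

Bobkov's inequality [Bo2], extended to $\mathcal W$ by density, says that on Gaussian space
$$G(\mathbb Ef)\le\mathbb E\sqrt{G(f)^2+|\nabla f|^2}.\tag{2}$$

Finally, every $[0,1]$-valued random variable $U$ with mean $a\in(0,1)$ satisfies
$$\operatorname{Var}U\le G(a)-\mathbb EG(U)\le\frac{\operatorname{Var}U}{G(a)}.\tag{3}$$
Indeed, $G''=-1/G$ gives
$$G(a)+G'(a)x-G(a+x)=x^2\int_0^1\frac{1-\theta}{G(a+\theta x)}\,d\theta.$$
We have $G\le\frac12$, and concavity gives $G(a+\theta x)\ge(1-\theta)G(a)$. Take $x=U-a$ and average.

## 2. Symmetrization with a remainder

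In Sections 2–4 we rescale the metrics so that $\kappa=1$, and put
$$H=\sqrt{I^2-G^2}\ \text{ on }(0,1),\qquad H(0)=H(1)=0.$$

Let $X,Y$ be weighted manifolds, where $Y$ may be a point. Let $E\subset X\times Y$ be a Borel set of finite perimeter. Write $u(y)$ and $p(y)$ for the measure and the perimeter of the fibre $E_y\subset X$. The following slicing lemma is standard.

**Lemma 1.**

(a) There are $u_i\in\mathcal W$ with $u_i\to u$ almost everywhere and $\limsup_i\mathbb E\sqrt{p^2+|\nabla u_i|^2}\le P(E)$.

(b) We have $\mathbb Ep\le P(E)$, with equality only if $E=S\times Y$ almost everywhere for some $S$.

*Proof.* Take an optimal sequence $f_i$. After passing to a subsequence, $f_i(\cdot,y)\to\mathbf 1_{E_y}$ in $L^1$ for almost every $y$. Put
$$u_i=\mathbb E_xf_i,\qquad p_i=\mathbb E_x|\nabla_xf_i|,\qquad q_i=\mathbb E_x|\nabla_yf_i|\ge|\nabla u_i|.$$
Then $p\le\liminf p_i$ almost everywhere. So $p$ is integrable by Fatou's lemma, and $\mathbb E(p-p_i)_+\to0$ by dominated convergence. By (1) in the variable $x$,
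$$\mathbb E\sqrt{p^2+q_i^2}\le\mathbb E\sqrt{p_i^2+q_i^2}+o(1)\le P(E)+o(1).$$
This proves (a). Another use of (1) gives $(\mathbb Ep)^2+(\mathbb Eq_i)^2\le P(E)^2+o(1)$. Thus $\mathbb Ep\le P(E)$, and equality forces $\nabla_y\mathbf 1_E=0$ as a distribution. Since $Y$ is connected, (b) follows. ∎

**Lemma 2.** Suppose that the profile of $X$ is at least $I$. Let
$$E^*=\{(t,y):\Phi(t)<u(y)\}\subset(\mathbb R,\gamma)\times Y.$$
Then $P(E)^2\ge P(E^*)^2+(\mathbb EH(u))^2$.

*Proof.* Take $u_i$ from Lemma 1. The sets $\{\Phi(t)<u_i(y)\}$ converge to $E^*$ in measure. By the area formula for the graph of $\Phi^{-1}(u_i)$, their perimeters are $\mathbb E\sqrt{G(u_i)^2+|\nabla u_i|^2}$. Since $G(u_i)\to G(u)$ in $L^1$,
$$P(E^*)\le\liminf_i\mathbb E\sqrt{G(u)^2+|\nabla u_i|^2}.$$
On the other hand, $p^2\ge G(u)^2+H(u)^2$, so (1) gives
$$\Big(\mathbb E\sqrt{p^2+|\nabla u_i|^2}\Big)^2\ge\Big(\mathbb E\sqrt{G(u)^2+|\nabla u_i|^2}\Big)^2+(\mathbb EH(u))^2.$$
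Let $i\to\infty$. ∎

Now let $E\subset M_1\times\dots\times M_n$ have measure $a\in(0,1)$ and finite perimeter. Apply Lemma 2 to the factors in turn. This gives sets
$$E_0=E,\qquad E_k\subset\mathbb R^k\times M_{k+1}\times\dots\times M_n,\qquad A=E_n\subset\mathbb R^n,$$
all of measure $a$, with nonincreasing perimeters. Let $U_k$ be the fibre measure $u$ used at step $k$. It is a random variable with mean $a$. Summing the remainders gives
$$P(E)^2\ge P(A)^2+\sum_{k=1}^nm_k^2,\qquad m_k=\mathbb EH(U_k).\tag{4}$$

We need two properties of $A$. First, $A$ is a *down-set*: $\mathbf 1_A$ is nonincreasing in each coordinate $z_k$. Indeed, if $\mathbf 1_{E_{k-1}}$ is nonincreasing in $z_1,\dots,z_{k-1}$, then so is $U_k$. Hence $\mathbf 1_{E_k}$ is nonincreasing in $z_1,\dots,z_k$.

Second, for every absolutely continuous $\chi$ on $[0,1]$ with $\chi(0)=0$,
$$\int_A\chi'(\Phi(z_k))\,d\gamma=\mathbb E\chi(U_k).\tag{5}$$
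With $E_k=\{\Phi(z_k)<U_k\}$ in place of $A$, this follows by integrating in $z_k$. Later steps leave $z_k$ fixed and preserve the measure of each fibre, so they do not change the integral.

## 3. Stability for Gaussian down-sets

Let $A\subset\mathbb R^n$ be a Borel down-set of Gaussian measure $a\in(0,1)$ and finite perimeter. The vector $c=-\int_Az\,d\gamma$ has nonnegative coordinates. Write $c=|c|v$, where $v$ is a unit vector with nonnegative coordinates, and put
$$s=\Phi^{-1}(a),\qquad B=\{z:v\cdot z<s\},\qquad\beta=G(a)-|c|.$$

**Lemma 3.** We have
$$0\le\beta\le\frac{16}{G(a)}\big(P(A)-G(a)\big).\tag{6}$$
Moreover, every Lipschitz function $F$ satisfies
$$\Big|\int_AF\,d\gamma-\int_BF\,d\gamma\Big|\le2\sqrt\beta\,\operatorname{Lip}F.\tag{7}$$

*Proof.* Write $z=y+tv$ with $y\in v^\perp$. Since $A$ is a down-set, each fibre $\{t:y+tv\in A\}$ is a left half-line, possibly empty or full. Let $u(y)$ be its measure, so that its perimeter is $G(u(y))$. The components of $c$ along $v$ and $v^\perp$ give
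$$\mathbb EG(u)=|c|,\qquad\mathbb E[u(y)\,y]=0.$$
In particular, $\operatorname{Var}u\le\beta$ by (3).

Let $\rho,\sigma>0$ satisfy $\rho^2+\sigma^2=1$. Define the Ornstein–Uhlenbeck operator $Tf(y)=\mathbb Ef(\rho y+\sigma Z)$, where $Z$ is standard Gaussian in $v^\perp$. For $f\in\mathcal W$, apply (2) to $f(\rho y+\sigma\,\cdot)$ and then use convexity in $\sigma$:
$$G(Tf)\le T\sqrt{G(f)^2+\sigma^2|\nabla f|^2}\le(1-\sigma)\,T[G(f)]+\sigma\,T\sqrt{G(f)^2+|\nabla f|^2}.$$
Integrate, take $f=u_i$ from Lemma 1(a), and let $i\to\infty$. With $\Delta=P(A)-G(a)$, we get
$$\mathbb EG(Tu)\le(1-\sigma)|c|+\sigma P(A)=G(a)-(1-\sigma)\beta+\sigma\Delta.$$

The operator $T$ multiplies Hermite polynomials of degree $d$ by $\rho^d$, and $u$ has no component of degree one. So by (3),
$$G(a)-\mathbb EG(Tu)\le\frac{\operatorname{Var}Tu}{G(a)}\le\frac{\rho^4\operatorname{Var}u}{G(a)}\le\frac{\rho^4\beta}{G(a)}.$$
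Since $1-\sigma\ge\rho^2/2$, the last two displays give
$$\Big(\frac{\rho^2}2-\frac{\rho^4}{G(a)}\Big)\beta\le\sigma\Delta.$$
Taking $\rho^2=G(a)/4$ proves (6).

For (7), assume $\operatorname{Lip}F=1$. The function $(\mathbf 1_A-\mathbf 1_B)(t-s)$ is nonnegative and has integral $\beta$. Thus replacing $F(y+tv)$ by $F(y+sv)$ changes $\int(\mathbf 1_A-\mathbf 1_B)F\,d\gamma$ by at most $\beta$. The new integral is $\mathbb E[(u-a)F(y+sv)]$. By Cauchy–Schwarz and the Gaussian Poincaré inequality, its absolute value is at most $\sqrt{\operatorname{Var}u}\le\sqrt\beta$. As $\beta\le1$, (7) follows. ∎

## 4. Proof of Theorem A

The contact hypothesis enters only through the following calculus lemma.

**Lemma 4.** For every $\eta>0$ there is $\varepsilon>0$ such that
$$(\mathbb EH(U))^2\ge H(a)^2-\eta\operatorname{Var}U$$
for every $[0,1]$-valued random variable $U$ whose mean $a$ satisfies $|a-b|\le\varepsilon$.

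*Proof.* We may assume $H(a)>0$. Let $l(t)=H(a)+H'(a)(t-a)$, so that $\mathbb El(U)=H(a)$. Since $m^2\ge H(a)^2-2H(a)(H(a)-m)$ for all $m$, it suffices to show
$$H(a)\big(l(t)-H(t)\big)\le\tfrac\eta2(t-a)^2\qquad(0\le t\le1).\tag{8}$$

The function $\psi=H^2$ is nonnegative, is $C^2$ near $b$, and vanishes at $b$. Hence $\psi'(b)=0$ and $\alpha:=\psi''(b)/2\ge0$. Choose $\delta>0$ with $2\delta+\sqrt{2\delta(\alpha+\delta)}\le\eta/2$. Then choose $\zeta>0$ such that
$$|\psi(a+x)-\psi(a)-\psi'(a)x-\alpha x^2|\le\delta x^2\qquad\text{for }|a-b|,|x|\le\zeta.\tag{9}$$
For $a$ close to $b$ we may take $x=-\psi'(a)/(2\alpha+2\delta)$ in (9). As $\psi(a+x)\ge0$, this gives
$$H'(a)^2=\frac{\psi'(a)^2}{4\psi(a)}\le\alpha+\delta.$$

Now write $t=a+x$ and $w=l(t)-H(t)$. We may assume $w>0$. If $|x|\le\zeta$, then (9) yields
$$w^2\le l(t)w\le l(t)^2-\psi(t)\le2\delta x^2.$$
Therefore
$$H(a)w\le l(t)w+|H'(a)||x|w\le\big(2\delta+\sqrt{2\delta(\alpha+\delta)}\big)x^2\le\tfrac\eta2x^2.$$
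If $|x|>\zeta$, then $H(a)w\le H(a)\big(H(a)+\sqrt{\alpha+\delta}\big)$. This is at most $\eta\zeta^2/2$ for $a$ close to $b$, because $H(a)\to0$. So (8) holds in both cases. ∎

*Proof of Theorem A.* We may assume $P(E)<\infty$. Construct $A,U_k,m_k$ as in Section 2, and $c,v,s,B,\beta$ as in Section 3. By (4) and (6), $P(E)\ge P(A)\ge G(a)$. This settles the case $H\equiv0$.

Otherwise, fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le H$. Restrict $a$ to a fixed compact neighbourhood of $b$ in $(0,1)$. The positive constants $\tau,C_1,C_2,C_3$ below depend only on these two choices, hence only on $I$ and $b$.

Choose $j$ with $v_j$ maximal, and put
$$r=\sqrt{1-v_j^2},\qquad D=P(A)^2-G(a)^2+\sum_{k\ne j}m_k^2.$$
By (6), $\sum_{k\ne j}m_k^2\le D$ and $\beta\le C_1D$.

**Step 1: $r^2\le C_2D$.** Let $g=\chi'\circ\Phi\in C_c^\infty(\mathbb R)$ and
$$F(z)=\sum_{k\ne j}v_k\,g(z_k).$$
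Then $\operatorname{Lip}F\le r\|g'\|_\infty$. By (5) and Cauchy–Schwarz,
$$\int_AF\,d\gamma=\sum_{k\ne j}v_k\,\mathbb E\chi(U_k)\le\sum_{k\ne j}v_km_k\le r\sqrt D.$$
For $k\ne j$ we have $v_k^2\le\frac12$. Conditioning on $z_k=t$ and integrating by parts gives
$$\begin{aligned}\int_Bg(z_k)\,d\gamma&=\int_{\mathbb R}(\chi\circ\Phi)'(t)\,\Phi\Big(\frac{s-v_kt}{\sqrt{1-v_k^2}}\Big)\,dt\\&\ge v_k\int_{\mathbb R}\chi(\Phi(t))\,\phi\big(\sqrt2\,|s|+|t|\big)\,dt\ \ge\ \tau v_k.\end{aligned}$$
Thus $\int_BF\,d\gamma\ge\tau r^2$. Now (7) gives
$$\tau r^2\le r\sqrt D+2r\|g'\|_\infty\sqrt{C_1D},$$
which proves the claim.

**Step 2: the inequality.** Since $G'(\Phi(t))=-t$, identity (5) applied to $G$ says that $\mathbb EG(U_j)=c_j$. By (3) and Step 1,
$$\operatorname{Var}U_j\le G(a)-c_j=\beta+|c|(1-v_j)\le\beta+r^2\le C_3D.$$
Apply Lemma 4 with $\eta=1/(2C_3)$. For $|a-b|\le\varepsilon$ it gives $m_j^2\ge H(a)^2-D/2$. Hence, by (4),
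$$P(E)^2\ge G(a)^2+D+m_j^2\ge I(a)^2+\frac D2\ge I(a)^2.$$

**Step 3: equality.** If $P(E)=I(a)$, then $D=0$, so $U_j=a$ almost everywhere. Thus almost every $M_j$-fibre of $E_{j-1}$ has perimeter at least $I(a)$, whereas $P(E_{j-1})\le I(a)$. By Lemma 1(b), $E_{j-1}$ is a cylinder $\{x_j\in S\}$, where $S$ has measure $a$ and perimeter $I(a)$.

If $1\le k<j$ and $E_k$ is the cylinder over $S$, then $U_k=\mathbf 1_S(x_j)$ almost everywhere. The $M_k$-fibres of $E_{k-1}$ are then full or null according as $x_j\in S$ or not. So $E_{k-1}$ is also the cylinder over $S$. By downward induction, so is $E$. ∎

## 5. Proof of Theorem B

We prove Bobkov's inequality with $G$ replaced by a function with a flat top. Put $L=0.47$, $h=1-2L=0.06$, and
$$J(t)=1-\frac{\operatorname{dist}(t,[L,1-L])^2}{L^2}\qquad(0\le t\le1).$$
This function is concave and $C^1$. It vanishes at $0$ and $1$, and equals $1$ on $[0.47,0.53]$. For an affine function $\ell\ge0$ on $[0,1]$, define
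$$d(\ell)=\max_{[0,1]}(J-\ell),\qquad W(\ell)=\int_0^1\sqrt{(1-\ell^2/J^2)_+}\,dt.$$
Note that $d(\ell)\le1$, with equality only for $\ell=0$.

**Lemma 5.** We have $W(\ell)\ge d(\ell)$, with strict inequality if $0<d(\ell)<1$.

*Proof.* The cases $d(\ell)\le0$ and $\ell=0$ are immediate. So let $d(\ell)=m^2$ with $0<m<1$. We first bound the length of the interval $\{J\ge\ell\}$:
$$|\{J\ge\ell\}|>\frac2\pi\arccos\big(1-d(\ell)\big).\tag{10}$$

By symmetry, assume that $\ell$ has slope $\sigma\ge0$. The maximum of $J-\ell$ is attained in $(0,L]$, at $t_0=L-\sigma L^2/2$. The parabola $J_0(t)=1-(t-L)^2/L^2$ satisfies
$$J_0(t)-\ell(t)=m^2-\frac{(t-t_0)^2}{L^2}.$$
Since $\ell(0)\ge0$, we get $t_0\ge Lm$, that is, $\sigma L\le2(1-m)$.

As $J\ge J_0$, the interval $\{J\ge\ell\}$ contains $t_0\pm Lm$. If $m\ge\frac23$, then $\sigma h<m^2$ and $\sigma L/m\le3(1-m)$. As $J\ge J_0(\cdot-h)$, the interval then also contains the point
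$$t_0+h+L\sqrt{m^2-\sigma h}\ \ge\ t_0+h+Lm-\frac{L\sigma h}m\ \ge\ t_0+Lm+h(3m-2).$$
So in all cases its length is at least $\Lambda(m)=2Lm+h(3m-2)_+$.

The right side of (10) equals $\frac4\pi\arcsin(m/\sqrt2)$. It is convex in $m$ and agrees with $\Lambda$ at $0$ and $1$. Since $\Lambda$ is affine on $[0,\frac23]$ and on $[\frac23,1]$, it suffices to compare the two at $m=\frac23$. There we need $\cos(2\pi L/3)<\frac59$. Indeed $2\pi L/3>0.984$, so
$$\cos\frac{2\pi L}3<1-\frac{0.984^2}2+\frac{0.984^4}{24}<0.555<\frac59.$$
This proves (10).

Now put $x=1-d(\ell)$, so that $\ell(t_0)\le x$. For $x<\theta<1$, evaluation at $t_0$ gives
$$1>d(\ell/\theta)\ge d(\ell)-(\theta^{-1}-1)\,\ell(t_0)\ge1-x/\theta>0.$$
By the layer-cake formula and (10) applied to $\ell/\theta$,
$$W(\ell)=\int_0^1|\{J\ge\ell/\theta\}|\,\frac{\theta\,d\theta}{\sqrt{1-\theta^2}}>\frac2\pi\int_x^1\arccos\Big(\frac x\theta\Big)\frac{\theta\,d\theta}{\sqrt{1-\theta^2}}=1-x.$$
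The last equality follows from Fubini's theorem and the identities
$$\arccos\frac x\theta=\int_x^\theta\frac{d\xi}{\sqrt{\theta^2-\xi^2}},\qquad\int_\xi^1\frac{\theta\,d\theta}{\sqrt{(\theta^2-\xi^2)(1-\theta^2)}}=\frac\pi2.\qquad∎$$

*Proof of Theorem B.* For $f\in\mathcal W$, write $\mathcal B(f)=\mathbb E\sqrt{J(f)^2+|\nabla f|^2}$.

**Step 1: one factor.** Let $u\in\mathcal W$ be a nonconstant function on the interval or the circle. We take its continuous representative and put $p=\inf u$ and $q=\sup u$. Let $\ell$ be the *chord* over $[p,q]$, that is, the affine function equal to $J$ at $p$ and $q$. By concavity, $0\le\ell\le J$ on $[p,q]$ and $\ell\ge J$ elsewhere in $[0,1]$. Cauchy–Schwarz gives
$$\sqrt{J(u)^2+u'^2}\ge\ell(u)+|u'|\sqrt{1-\ell(u)^2/J(u)^2}.$$
The function $u$ takes every value in $(p,q)$. On the circle, whose density is $\frac12$, it takes each such value at least twice. Changing variables gives
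$$\mathcal B(u)\ge\ell(\mathbb Eu)+W(\ell),\qquad\mathbb E|u'|\ge q-p.\tag{11}$$
Lemma 5 now gives $\mathcal B(u)\ge J(\mathbb Eu)$. This is trivially true for constant $u$ as well.

**Step 2: tensorization.** Let $f=f(x,y)\in\mathcal W$, where $x$ ranges over one factor. By (1) and Step 1, both in the variable $x$,
$$\mathcal B(f)\ge\mathbb E\sqrt{J(\mathbb E_xf)^2+(\mathbb E_x|\nabla_yf|)^2}\ge\mathcal B(\mathbb E_xf).\tag{12}$$
So averaging out variables never increases $\mathcal B$, and $\mathcal B(f)\ge J(\mathbb Ef)$ on every product. If $f_i$ is an optimal sequence for $E$, then $\mathbb EJ(f_i)\to0$, so $\mathcal B(f_i)\to P(E)$. Hence $P(E)\ge J(a)=1$.

**Step 3: equality.** Suppose $P(E)=1$. Let $k$ be the least index for which $u=\mathbb E[\mathbf 1_E\mid x_1,\dots,x_k]$ is not constant. Put $g_i=\mathbb E[f_i\mid x_1,\dots,x_k]$ and $y=(x_1,\dots,x_{k-1})$. Then $\mathcal B(g_i)\le1+o(1)$, while $J(\mathbb E_{x_k}g_i)\to J(a)=1$ in $L^1$. By (12) and (1), $\mathbb E|\nabla_yg_i|\to0$. So $u$ depends only on $x_k$.

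Consequently $u$ is the $L^1$ limit of $u_i=\mathbb E[f_i\mid x_k]$, and $\mathcal B(u_i)\le1+o(1)$. Pass to a subsequence with $\inf u_i\to p$ and $\sup u_i\to q$. Then $p\le u\le q$, so $p<q$. Let $\ell$ be the chord over $[p,q]$. Applying (11) and (1) to $u_i$ and using Fatou's lemma, we obtain
$$\ell(a)+W(\ell)\le1,\qquad(\mathbb EJ(u))^2+(q-p)^2\le1.$$

The first inequality gives $W(\ell)\le J(a)-\ell(a)\le d(\ell)$. By Lemma 5, $d(\ell)$ is $0$ or $1$. If $d(\ell)=0$, then $J$ is affine on $[p,q]$ and $\mathbb EJ(u)=J(a)=1$, which contradicts the second inequality. So $\ell=0$ and $[p,q]=[0,1]$. The second inequality now forces $J(u)=0$ almost everywhere.

Thus $\mathbb E[\mathbf 1_E\mid x_k]$ is an indicator function, and $E$ is a cylinder. Its base has perimeter $1$, so it has one boundary point in the interval, or two in the circle. It is therefore an end interval or an arc. Conversely, all such cylinders have perimeter $1$. ∎
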